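\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Apollonian Circle Packings:}\\[2pt]
{\Large\bf The Complexity of Recognizing Curvatures}\\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

An integral Apollonian circle packing is specified by four integers, and a
basic problem is to say which integers occur among its curvatures.
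Congruence and reciprocity obstructions are known, and conjecturally they
explain all but finitely many of the positive integers absent from any one
packing. This paper determines the computational complexity of the problem.
Deciding whether a given integer is a curvature of a given packing is
NP-complete under randomized reductions, even within a one-parameter family
of packings. For every fixed integral packing, deciding whether two given
integers are the curvatures of tangent circles is NP-complete in the same
sense, while the corresponding problem for three or four integers is
solvable in polynomial time. Consequently, unless the polynomial hierarchy
collapses, no system of efficiently verifiable obstructions explains the
absent curvatures of all packings. No unproved number-theoretic hypothesis
is used.

\section{Introduction}

The signed curvatures $\bv=(a,b,c,d)$ of four mutually tangent circles with
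disjoint interiors satisfy
\begin{equation}\label{descartes}
Q(\bv):=2(a^2+b^2+c^2+d^2)-(a+b+c+d)^2=0,\qquad L(\bv):=a+b+c+d>0 .
\end{equation}
An integer solution of (\ref{descartes}) will be called a {\em Descartes
quadruple}. Inscribing a circle in each gap between the four circles, and
continuing indefinitely, produces an {\em integral Apollonian packing}
$\sP(\bv)$, all of whose curvatures are integers. The packing is
{\em primitive} if $\gcd(a,b,c,d)=1$. We say that a tuple of at most four
integers {\em occurs} in a packing if it is the tuple of curvatures of some
mutually tangent circles of that packing.

Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} raised the question of
which integers occur. They found congruence restrictions, which Fuchs
\cite{Fu} showed to be governed by the modulus $24$. Bourgain and
Kontorovich \cite{BK} proved that, in a primitive packing, almost every
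positive integer allowed by these restrictions occurs. Haag, Kertzer,
Rickards and Stange \cite{HKRS} discovered further obstructions, coming from
quadratic and quartic reciprocity. They conjecture that each primitive
packing has only finitely many {\em sporadic} exceptions, that is, absent
positive integers explained by neither kind of obstruction. No criterion for
recognizing the sporadic exceptions is known. They have been found by listing
circles \cite{FS}, \cite{HKRS}, which takes time exponential in the number of
digits of the curvature.

This paper treats the algorithmic form of the question: is there an efficient
test for occurrence, or at least a short reason for each absence? We show
that the answer to both is negative, unless standard complexity classes
collapse. With all integers written in binary, the results are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & packing part of the input & any fixed packing\\ \hline
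one curvature & NP-complete & conjecturally in P\\
two curvatures & NP-complete & NP-complete\\
three or four curvatures & in P & in P\\ \hline
\end{tabular}
\end{center}
The one conjectural entry would follow from the conjecture of \cite{HKRS},
and we prove nothing about it. NP-hardness is meant throughout with respect
to {\em randomized reductions}. These are probabilistic polynomial time maps
which always send yes-instances to yes-instances, and send each no-instance
to a no-instance with probability at least $2/3$. To our knowledge no
hardness result was previously known for any of these problems.

Hardness results for quadratic Diophantine problems go back to Manders and
Adleman \cite{MA}. The closest earlier work is that of Parzanchevski and
Sarnak \cite[Theorem 2.2]{PS} and of Sardari \cite{Sd}. They showed that
solving $x^2+y^2=N$, subject respectively to inequalities or to congruences,
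is NP-complete under randomized reductions. We take from them the idea of
encoding a binary choice as the choice between a Gaussian integer and its
conjugate. The link with packings is Sarnak's observation \cite{Sa} that the
neighbors of one circle have curvatures given by a shifted binary quadratic
form. The new difficulty lies in the rest of the packing, which contains
exponentially many other circles of the relevant size. Any one of them might
turn a no-instance into a yes-instance.

In \S\ref{forms} we express all curvatures of a packing in terms of the
binary form attached to one circle. In \S\ref{fast} we accelerate the
reduction of a Descartes quadruple to its root quadruple, and deduce the
upper bounds in the table (Theorem~\ref{upper}).

In \S\ref{cover} we encode the exact cover problem in the values of an
arbitrary primitive positive form of large square determinant
(Theorem~\ref{encode}). The determinant need not be factored. Moreover a
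no-instance yields an integer which is missed simultaneously by a large set
of forms unknown to the algorithm.

In \S\ref{single} we prove that recognizing a single curvature is NP-complete
(Theorem~\ref{main1}), already for the packings
\begin{equation}\label{family}
\sP_u:=\sP(-u,\ u+1,\ u^2+u,\ u^2+u+1),\qquad u\ge 1 .
\end{equation}
In \S\ref{pairs} we prove that recognizing tangent pairs is NP-complete in
every fixed packing (Theorem~\ref{main2}). In \S\ref{obstructions} we draw
the consequences for obstructions and state some open problems.

\section{Descartes Quadruples and Binary Forms}\label{forms}

For $1\le i\le4$ let $S_i$ be the linear involution of $\rr^4$ which replaces
$v_i$ by $2\sum_{j\ne i}v_j-v_i$ and fixes the other coordinates. These
generate the {\em Apollonian group} $\sA$. The quadruples occurring in
$\sP(\bv)$ are, up to order, the elements of the orbit $\sA\bv$; see
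\cite{GLMWY}. A newly inscribed circle touches only the three earlier circles
which bound its gap, so every set of mutually tangent circles of the packing
extends to four such circles. (Parallel lines count as tangent.) Hence a
tuple occurs in $\sP(\bv)$ exactly when, up to order, it is part of an
element of $\sA\bv$.

\subsection{The Form of a Circle}

Write $[A,B,C]$ for the form $Ax^2+2Bxy+Cy^2$. Its {\em determinant} is
$AC-B^2$, and it is {\em primitive} if $\gcd(A,2B,C)=1$. It represents $N$
{\em properly} if it takes the value $N$ at coprime integers $x,y$.
Following \cite[Theorem 4.2]{GLMWY}, attach to $\bv=(a,b,c,d)$ the form
\[
f_\bv=[A,B,C]:=\Bigl[\,a+b,\ \tfrac12(a+b+c-d),\ a+c\,\Bigr].
\]
Then $(A,B,C;a)$ are linear coordinates on $\rr^4$, in which
\begin{equation}\label{coords}
\bv=(a,\ A-a,\ C-a,\ A-2B+C-a),
\end{equation}
\begin{equation}\label{QL}
Q(\bv)=4(B^2+a^2-AC),\qquad L(\bv)=2(A+C-B-a).
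\end{equation}

\begin{lemma}\label{basic}
Let $\bv$ be a Descartes quadruple. Then $A,B,C$ are integers with
$A,C\ge0$ and $AC-B^2=a^2$, and every entry of $\bv$ has absolute value at
most $L(\bv)$. If $\bv$ is primitive, so is $f_\bv$.
\end{lemma}

\begin{proof}
The equation $Q(\bv)=0$ makes $L(\bv)$ even, so $B\in\zz$. It also gives
$AC=B^2+a^2$, whence $|B+a|\le\sqrt{2AC}\le|A+C|/\sqrt2$. Thus $L(\bv)$ has
the sign of $A+C$, and so $A,C\ge0$. By symmetry any two entries of $\bv$
have a nonnegative sum, and hence so do any three. Therefore $v_i\le L(\bv)$,
and $v_i\ge-v_j\ge-L(\bv)$ for $j\ne i$.

Suppose a prime $p$ divides $A$, $2B$ and $C$. Then $p\mid a$, because
$B^2+a^2=AC$ (for $p=2$, reduce modulo $4$). By (\ref{coords}), $p$ divides
all entries of $\bv$.
\end{proof}

We quote the following result of Sarnak \cite{Sa}; see also
\cite[\S3]{HKRS}.

\begin{lemma}\label{sarnak}
Let $\bv=(a,b,c,d)$ be the curvatures of four mutually tangent circles of an
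integral packing. The curvatures of the circles of the packing tangent to the
first of them are exactly the numbers $f_\bv(x,y)-a$ with $\gcd(x,y)=1$.
\end{lemma}

The numbers $m_j:=f_\bv(j,1)-a$ satisfy $m_0=c$, $m_{-1}=d$ and
$m_{j+1}=2(a+b+m_j)-m_{j-1}$. Hence $j$ repetitions of the operation ``apply
$S_4$ and exchange the last two entries'' carry $\bv$ to
\begin{equation}\label{chain}
(a,b,m_j,m_{j-1}),\quad\text{whose form is}\quad [A,\ B+jA,\ f_\bv(j,1)].
\end{equation}

\subsection{The Remaining Circles}

For $\bw\in\rr^4$ put $\Delta_i(\bw):=L(\bw)-2w_i$. The move $S_i$ adds
$2\Delta_i$ to $w_i$, changes the sign of $\Delta_i$, and adds $2\Delta_i$ to
each other $\Delta_j$. Call $\bw$ a {\em root} if all $\Delta_i(\bw)\ge0$.
The next lemma is a form of the monotonicity underlying the reduction theory
of \cite{GLMWY}, which Eriksson and Lagarias \cite[Theorem 3.2]{EL} extended
to nonzero values of $Q$. We need it for $Q=0$ and for $Q=4$, and include a
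proof.

\begin{lemma}\label{mono}
Let $\bw_0$ be a root, and let $\bw_j=S_{i_j}\bw_{j-1}$ for $1\le j\le m$,
where consecutive indices $i_j$ are distinct. Put
$\delta_j=\Delta_{i_j}(\bw_{j-1})$. Then
$\Delta_{i_j}(\bw_j)=-\delta_j$ and $0\le\delta_1\le\dots\le\delta_m$.
\end{lemma}

\begin{proof}
The first assertion is the change of sign noted above. We show by induction
that $\Delta_i(\bw_j)\ge\delta_j\ge0$ for $i\ne i_j$. This is clear for
$j=1$. If it holds for $j$, then $\delta_{j+1}\ge\delta_j$, and for
$i\ne i_{j+1}$ we get
$\Delta_i(\bw_{j+1})\ge-\delta_j+2\delta_{j+1}\ge\delta_{j+1}$.
\end{proof}

Now regard $A,B,C,a$ in (\ref{coords}) as indeterminates. For $U\in\sA$, each
entry of $U\bv$ is a linear form
\begin{equation}\label{linear}
pA+2qB+rC-ta,\qquad p,q,r,t\in\zz .
\end{equation}
Let $\sU$ be the set of all vectors $(p,q,r,t)$ arising in this way. It does
not depend on any packing, and the curvatures of each $\sP(\bv)$ are the
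values (\ref{linear}) with $(p,q,r,t)\in\sU$.

\begin{lemma}\label{types}
Every $(p,q,r,t)\in\sU$ satisfies
\begin{equation}\label{dual}
4(pr-q^2)=t^2-1,
\end{equation}
and is of one of the following types:

(i) $(p,q,r,t)=(0,0,0,-1)$;

(ii) $(p,q,r,t)=(x^2,xy,y^2,1)$ with $x,y\in\zz$;

(iii) $7\le t\le 2p+1$.
\end{lemma}

\begin{proof}
The entries of $\bv$ itself correspond to
\[
\ell_1=(0,0,0,-1),\quad \ell_2=(1,0,0,1),\quad \ell_3=(0,0,1,1),\quad
\ell_4=(1,-1,1,1).
\]
For the pairing $\langle\ell,\ell'\rangle=tt'-2pr'-2p'r+4qq'$ one has
$\langle\ell_i,\ell_i\rangle=1$, and $\langle\ell_i,\ell_j\rangle=-1$ for
$i\neq j$. These relations persist when $\ell_i$ is replaced by
$2\sum_{j\ne i}\ell_j-\ell_i$. This proves (\ref{dual}).

Write $U$ as a word with consecutive letters distinct, and apply its letters
in turn. Until $S_1$ is first used, the first entry is $a$, and the other
three are, in some order,
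\[
f(\be)-a,\qquad f(\be')-a,\qquad f(\be+\be')-a,
\]
where $f=[A,B,C]$ and $\be,\be'$ is a basis of $\zz^2$. Indeed, up to sign
these three vectors play symmetric roles, and by the parallelogram law the
move at $f(\be+\be')-a$ replaces it by $f(\be-\be')-a$. All entries seen so
far are therefore of type (i) or (ii).

The coefficient $t$ is the value of (\ref{linear}) at
$(A,B,C;a)=(0,0,0;-1)$. So the four coefficients $t$ form the vector
$U(-1,1,1,1)$. The vector $(-1,1,1,1)$ is a root, is fixed by $S_2,S_3,S_4$,
and has $\Delta_1=4$. By Lemma~\ref{mono} no entry ever falls below $-1$, and
every move from the first $S_1$ onwards raises an entry by at least $8$.
Each form created by such a move therefore has $t\ge7$.

Finally, $2p-t$ is the value of (\ref{linear}) at $(2,0,0;1)$, which
corresponds to the root $(1,1,-1,1)$. Lemma~\ref{mono} gives $2p-t\ge-1$.
\end{proof}

\section{Fast Reduction and Short Certificates}\label{fast}

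An orbit of $\sA$ contains at most one root. For if $\bw_m$ in
Lemma~\ref{mono} is a root, then $\delta_m=0$, so all $\delta_j$ vanish and
$\bw_m=\bw_0$. The reduction procedure of \cite{GLMWY} finds the root one
move at a time, which for the quadruples (\ref{chain}) takes exponentially
many steps. As in Euclid's algorithm, the remedy is to use division.

\medskip\noindent{\bf Fast reduction algorithm.}

\noindent{\em Input: A Descartes quadruple.

(1) Sort the entries as $a\le b\le c\le d$. If the quadruple is a root,
output it.

(2) Otherwise replace it by the quadruple (\ref{chain}), with $j$ chosen so
that $0\le B+jA<A$, and return to (1).}

\begin{lemma}\label{reduce}
The fast reduction algorithm is well defined and runs in polynomial time.
\end{lemma}

\begin{proof}
From (\ref{coords}) and (\ref{QL}),
\[
\Delta_2=2(C-B),\qquad \Delta_3=2(A-B),\qquad \Delta_4=2B .
\]
If a sorted quadruple $\bv$ is not a root, then $\Delta_4<0$. Hence $B<0$ and
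$AC=B^2+a^2>0$, so $A>0$ and step (2) makes sense. Also $d>a+b+c$, so that
\begin{equation}\label{Lbig}
L(\bv)>2(a+b+c)\ge 2A+2b .
\end{equation}

Let $\bv'$, with form $[A,B',C']$, be the result of step (2), and suppose it
is not a root. It has $\Delta_3,\Delta_4\ge0$ and $\Delta_1\ge\Delta_2$, so
$\Delta_2(\bv')<0$. This says both that $L(\bv')<2b$ and that $C'<B'$. Then
\[
a^2=AC'-B'^2<B'(A-B')\le A^2/4,
\]
so $b=A-a<3A/2$. Now (\ref{Lbig}) gives
$L(\bv)>\frac{10}3b>\frac53L(\bv')$. Thus there are $O(\log L(\bv))$ rounds,
and Lemma~\ref{basic} bounds the numbers involved.
\end{proof}

\begin{theorem}\label{upper}
Consider the problem of deciding, given a Descartes quadruple $\bv$ and a
tuple of integers, whether the tuple occurs in $\sP(\bv)$.

(1) For triples and quadruples the problem is in {\rm P}.

(2) For single integers and pairs the problem is in {\rm NP}.
\end{theorem}

\begin{proof}
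(1) A permutation of the coordinates permutes the $S_i$. By uniqueness of the
root, a quadruple occurs in $\sP(\bv)$ if and only if it is a Descartes
quadruple on which the algorithm gives the same output as on $\bv$. A triple
$(a,b,c)$ extends to at most two Descartes quadruples, with
$d=a+b+c\pm2\sqrt{ab+bc+ca}$, and these can be tested.

(2) Suppose the tuple occurs, and let $n$ be its largest member. Let $\bw_0$
be the root in $\sA\bv$, and take a shortest word carrying $\bw_0$ to a
quadruple $\bw_m$ containing the tuple. If $m=0$, then $L(\bw_m)\le L(\bv)$
by Lemma~\ref{mono}. If $m>0$, the entry changed by the last move belongs to
the tuple, by minimality. Since $\Delta_{i_m}(\bw_m)\le0$, we get
$L(\bw_m)\le2n$. In either case Lemma~\ref{basic} shows that $\bw_m$ has
polynomial length. It is a certificate which can be checked by (1).
\end{proof}

\section{Forms of Square Determinant: Encoding Exact Covers}\label{cover}

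\subsection{Gaussian Residue Classes}

For $M\ge2$ set
\[
R_M=(\zz[i]/M\zz[i])^*,\qquad H_M=(\zz/M\zz)^*\cup i(\zz/M\zz)^*,\qquad
G_M=R_M/H_M .
\]
Let $[\xi]\in G_M$ denote the class of a Gaussian integer $\xi$ prime to $M$.
Since $\xi\bar\xi$ is rational, $[\bar\xi]=[\xi]^{-1}$. The following lemma
is an algorithmic version of the classical description of the forms of
discriminant $-4M^2$.

\begin{lemma}\label{gauss}
Given a primitive positive definite form $f=[A,B,C]$ of determinant $M^2$,
with $A,B,C\in\zz$, one can compute in polynomial time an element
$\lambda_f\in R_M$ with the following property. An integer $N$ prime to $M$
is represented by $f$ if and only if $N=|\xi|^2$ for some $\xi\in\zz[i]$ with
$[\xi]=[\lambda_f]$. If such a $\xi$ is coprime to $\bar\xi$, then $f$
represents $N$ properly.
\end{lemma}

\begin{proof}
Let $x_0$ be the largest divisor of $M$ prime to $C$, and $y_0$ the largest
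divisor of $M/x_0$ prime to $A$. These are coprime, and are found by gcd
computations. Each prime factor of $M$ divides exactly two of the terms
$Ax_0^2$, $2Bx_0y_0$, $Cy_0^2$, so $f(x_0,y_0)$ is prime to $M$. After a
change of basis we may therefore assume $\gcd(A,M)=1$.

Let $\alpha$ be a greatest common divisor of $A$ and $B+Mi$ in $\zz[i]$.
Since $M$ is invertible modulo $A$ and $A\mid B^2+M^2$, we have
$\zz[i]/(\alpha)\cong\zz/A\zz$, and so $|\alpha|^2=A$. Write
$B+Mi=\alpha\beta$. Then $|\beta|^2=C$ and
\[
f(x,y)=|\bar\alpha x+\beta y|^2 .
\]
The lattice $\Lambda=\zz\bar\alpha+\zz\beta$ has index
${\rm Im}(\alpha\beta)=M$ in $\zz[i]$. It is contained in
$\{\xi:{\rm Im}(\alpha\xi)\equiv0 \pmod M\}$, which also has index $M$
because $\alpha$ is a unit modulo $M$. The two lattices are thus equal. For
$\xi$ prime to $M$ it follows that $[\xi]=[\bar\alpha]$ exactly when $\xi$ or
$i\xi$ lies in $\Lambda$. So we may take $\lambda_f=\bar\alpha$. For the last
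assertion, a common factor of $x$ and $y$ divides both $\bar\alpha x+\beta y$
and its conjugate.
\end{proof}

\begin{lemma}\label{spread}
Let $h$ be uniformly distributed in $R_M$, and let $e\in\{-2,2,4\}$. Then
$\Pr([h]^e=g)\le M^{-1+o(1)}$ as $M\to\infty$, uniformly in $g\in G_M$.
\end{lemma}

\begin{proof}
The solutions $h$ form a coset of the kernel of $h\mapsto[h]^e$, if there are
any. So the probability is at most $\Pr(h^4\in H_M)$. The unit group of
$\zz[i]\otimes\zz_p$ is $(\zz_p^*)^2$ if $p$ splits, and otherwise is the
product of a finite cyclic group with $\zz_p^2$. Hence $R_M$ is generated by
$3\omega(M)$ elements, where $\omega(M)$ counts the prime divisors of $M$,
and the map $h\mapsto h^4$ is at most $64^{\omega(M)}$-to-one. Since
$|H_M|\le2\varphi(M)$ and $|R_M|\ge\varphi(M)^2$, the probability is at most
$2\cdot64^{\omega(M)}/\varphi(M)=M^{-1+o(1)}$.
\end{proof}

\subsection{The Encoding}

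An {\em exact cover instance of size $k$} consists of three-element subsets
$T_1,\dots,T_k$ of a set $E$, such that each $\nu\in E$ lies in
$d_\nu\in\{1,2,3\}$ of them. It is {\em solvable} if some of the $T_j$
partition $E$. Deciding solvability is NP-complete
\cite[Problem SP2]{GJ}.

From now on $o(1)$ refers to $k\to\infty$. Our algorithms may {\em give up}.
They draw uniform samples from $R_M$, and later from the primes in an
interval $[Z,2Z]$. Both sets have inverse polynomial density and can be
recognized in polynomial time (for primes see \cite{AKS}). So polynomially
many trials produce all the samples, with the exact uniform distribution,
except with probability $o(1)$. In that event the algorithm gives up. We do
not mention this source of error again.

\medskip\noindent{\bf Encoding algorithm.}

\noindent{\em Input: An exact cover instance of size $k\ge2$, and a form $f$
as in Lemma~\ref{gauss}, with $M\ge2^{k^2}$.

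(1) Choose $h_\nu\in R_M$, $\nu\in E$, uniformly and independently. Set
\[
g_0=\lambda_f\prod_{\nu\in E}h_\nu^{\,d_\nu-2},\qquad
g_j=\prod_{\nu\in T_j}h_\nu\quad(1\le j\le k).
\]

(2) Let $W$ be the product of the primes $p\le k^3$ not dividing $M$. Let
$D=MW$, and let $X$ be the least power of $2$ with $X\ge2k^3D$.

(3) For $0\le j\le k$ choose $\pi_j$, uniformly and independently, among the
$X^2$ Gaussian integers with real and imaginary parts in $[0,DX)$ such that
$\pi_j\equiv g_j\pmod M$ and $\pi_j\equiv1\pmod W$.

(4) If the $2k+2$ numbers $\pi_j,\bar\pi_j$ are pairwise coprime, output
$N=\prod_{j=0}^k|\pi_j|^2$. Otherwise give up.}

\medskip
Since $\log X=O(\log M+k^3)$, this takes polynomial time. The output $N$ is
prime to $M$.

\begin{theorem}\label{encode}
The encoding algorithm has the following properties, uniformly in its input.

(1) It gives up with probability $o(1)$.

(2) If the instance is solvable, then $f$ properly represents every possible
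output $N$.

(3) Suppose the instance is not solvable. Let $\sF$ be any set, fixed before
the algorithm is run, of at most $M^{9/10}$ forms as in Lemma~\ref{gauss}.
Then the probability that the algorithm outputs an integer represented by
some member of $\sF$ is $o(1)$, uniformly in $\sF$.
\end{theorem}

\begin{proof}
Note that $0<|\pi_j|<2DX\le X^2$. We first show that, for any values of the
$h_\nu$ and any nonzero $\mu\in\zz[i]$,
\begin{equation}\label{divides}
\Pr(\mu\mid\pi_j)\le\frac{9}{\min(|\mu|^2,X^2)} .
\end{equation}
If $\mu$ is not prime to $D$, the probability is zero. Otherwise write
$\pi_j=z+D\eta$, with $z$ fixed and $\eta$ uniform among the lattice points
of $[0,X)^2$. The condition $\mu\mid\pi_j$ puts $\eta$ in one class modulo
$\mu$. A square of side $|\mu|/2$ contains at most one point of this class,
so there are at most $\lceil2X/|\mu|\rceil^2$ admissible $\eta$. This gives
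(\ref{divides}). The same bound holds for $\bar\pi_j$.

\smallskip
(1) Fix the $h_\nu$. Every Gaussian prime dividing some $\pi_j$ or
$\bar\pi_j$ is prime to $D$, and so lies above a rational prime $p>k^3$.
Take two of the $2k+2$ numbers with different indices $j$. They are
independent, and the first has at most one prime factor of norm greater than
$X^2$. By (\ref{divides}) they share a prime with probability at most
\[
\sum_{p>k^3}\frac{2\cdot81}{p^2}+\frac9{X^2}=O(k^{-3}).
\]
If $\pi_j$ and $\bar\pi_j$ share a prime above $p$, then $p\mid\pi_j$, since
$p$ is odd. In particular $p<2DX$. This has probability at most
\[
\sum_{p>k^3}\frac9{p^2}+2DX\cdot\frac9{X^2}=O(k^{-3}).
\]
There are $O(k^2)$ pairs, so step (4) gives up with probability $O(1/k)$.

\smallskip
(2) For signs $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ let $c_\nu(\epsilon)$
be the number of $j$ with $\nu\in T_j$ and $\epsilon_j=1$. The instance is
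solvable exactly when some $\epsilon$ has $c_\nu(\epsilon)=1$ for all $\nu$.
The definition of the $g_j$ gives
\begin{equation}\label{product}
[g_0]\prod_{j=1}^k[g_j]^{\epsilon_j}
=[\lambda_f]\prod_{\nu\in E}[h_\nu]^{2(c_\nu(\epsilon)-1)} .
\end{equation}
If $\epsilon$ is a solution, put
$\xi=\pi_0\prod_{\epsilon_j=1}\pi_j\prod_{\epsilon_j=-1}\bar\pi_j$. Then
$|\xi|^2=N$ and $[\xi]=[\lambda_f]$, and $\xi$ is coprime to $\bar\xi$ by
step (4). Now apply Lemma~\ref{gauss}.

\smallskip
(3) Let $\sS\subset G_M$ consist of the classes $[\lambda_F]^{\pm1}$ with
$F\in\sF$. If a member of $\sF$ represents the output $N$, then $N=|\xi|^2$
with $[\xi]\in\sS$. Since $\xi\bar\xi=\prod_j\pi_j\bar\pi_j$ and the factors
on the right are pairwise coprime, we have, up to units,
\[
\pi_j=\alpha_j\beta_j,\qquad \xi=\prod_{j=0}^k\alpha_j\bar\beta_j,
\]
where $\alpha_j=\gcd(\xi,\pi_j)$ and $\beta_j=\gcd(\bar\xi,\pi_j)$. In $G_M$,
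\[
[\alpha_j\bar\beta_j]=[g_j][\beta_j]^{-2}
=\bigl([g_j][\alpha_j]^{-2}\bigr)^{-1}.
\]
Let $\mu_j$ be one of $\alpha_j,\beta_j$ having the smaller absolute value.
Then $|\mu_j|^2\le|\pi_j|\le X^2$, and
$[\xi]=\prod_{j=0}^k([g_j][\mu_j]^{-2})^{\epsilon_j}$ for suitable signs
$\epsilon_j$. As $\sS$ is closed under inversion, we may reverse all the
signs if necessary to arrange $\epsilon_0=1$. By (\ref{product}), both of the
following then hold:
\begin{gather}
[\lambda_f]\prod_{\nu\in E}[h_\nu]^{2(c_\nu(\epsilon)-1)}
\prod_{j=0}^k[\mu_j]^{-2\epsilon_j}\in\sS,\label{ev1}\\
\mu_j\mid\pi_j\quad\text{for }0\le j\le k.\label{ev2}
\end{gather}

Now fix the signs, and fix Gaussian integers $\mu_0,\dots,\mu_k$ prime to $M$
with $|\mu_j|\le X$. The event (\ref{ev1}) depends only on the $h_\nu$. Since
the instance is not solvable, some exponent $2(c_\nu(\epsilon)-1)$ lies in
$\{-2,2,4\}$. Conditioning on the other $h_\nu$ and applying
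Lemma~\ref{spread}, we see that (\ref{ev1}) has probability at most
$|\sS|M^{-1+o(1)}$. Given all the $h_\nu$, the event (\ref{ev2}) has
probability at most $\prod_j9|\mu_j|^{-2}$, by (\ref{divides}). Summing over
the signs and the $\mu_j$, the probability in (3) is at most
\begin{equation}\label{union}
2^k\Bigl(\sum_{0<|\mu|\le X}\frac9{|\mu|^2}\Bigr)^{k+1}
\cdot2M^{9/10}\cdot M^{-1+o(1)} .
\end{equation}
The inner sum is $O(\log X)$. Since $k\le\sqrt{\log_2M}$, the product of the
first two factors is
$\exp\bigl(O(\sqrt{\log M}\,\log\log M)\bigr)=M^{o(1)}$. So (\ref{union}) is
at most $M^{-1/10+o(1)}$, which proves (3).
\end{proof}

\paragraph{Remark.} In \cite{PS} and \cite{Sd} the numbers playing the role
of the $\pi_j$ are Gaussian primes, and in \cite{Sd} the modulus is a prime
chosen by the reduction. In \S\ref{pairs} the modulus will be dictated by the
packing. The sum over the $\mu_j$ in (\ref{union}) makes it unnecessary to
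know anything about primes in residue classes to that modulus.

\section{Curvatures in a Variable Packing}\label{single}

The quadruple $(-u,\,u^2+u,\,u+1,\,u^2+u+1)$ has coordinates
$(A,B,C;a)=(u^2,0,1;-u)$. It is a primitive Descartes quadruple, and it
generates the packing $\sP_u$ of (\ref{family}). By (\ref{linear}) the
curvatures of $\sP_u$ are the integers
\begin{equation}\label{curv}
pu^2+r+tu,\qquad(p,q,r,t)\in\sU .
\end{equation}
Those of type (ii) have the shape $u^2x^2+y^2+u$. We multiply a
representation problem for this form by a large parameter $s^2$. This does
not alter the answer, but for most $s$ it excludes every circle of type
(iii). (A rescaling is also used in \cite{Sd}, to add variables to a sum of
squares. The unwanted solutions are excluded there by a congruence.)

\begin{theorem}\label{scale}
Let $M,N,Z\ge2$ be integers, and let $f=M^2x^2+y^2$.

(1) If $f$ properly represents $N$, then $s^2N+sM$ occurs in $\sP_{sM}$ for
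every prime $s>N$.

(2) If $f$ does not represent $N$, then $s^2N+sM$ occurs in $\sP_{sM}$ for
only $O(N^{8/3}Z^{2/3})$ integers $s\in[Z,2Z]$. The implied constant is
absolute.
\end{theorem}

\begin{proof}
Put $u=sM$ and $n=s^2N+u$.

(1) Let $N=M^2x^2+z^2$ with $\gcd(x,z)=1$. As $N>1$ we have $0<|x|<s$, so
$\gcd(x,sz)=1$. Then $n=u^2x^2+(sz)^2+u$ occurs by Lemma~\ref{sarnak}.

(2) Suppose $n$ equals (\ref{curv}). Type (i) gives $-u\neq n$. Type (ii)
gives $s^2M^2x^2+y^2=s^2N$, so that $s\mid y$ and $N=f(x,y/s)$, contrary to
hypothesis. Hence $7\le t\le2p+1$, and in particular $p>0$. We have
$r=(N-pM^2)s^2-(t-1)Ms$, and substituting in (\ref{dual}) gives
\begin{equation}\label{conic}
(2q)^2=P(s):=4p(N-pM^2)s^2-4p(t-1)Ms-(t^2-1).
\end{equation}
The last two terms are negative, so $pM^2<N$. This leaves at most $2N^2$
possibilities for $(p,t)$, in a range independent of $s$.

Fix one of them. The quadratic $P$ has a positive leading coefficient and a
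negative constant term. So it has positive discriminant and a single positive
zero $s_0$, and any solution has $s\ge s_0$. The function $\sqrt P$ is
strictly concave for $s\ge s_0$, its second derivative being
$-{\rm disc}(P)/(4P^{3/2})$. Also $\sqrt{P(s)}\le2Ns$. The points $(s,2|q|)$
are therefore lattice points on a strictly concave increasing arc of length
$O(NZ)$.

By Jarn\'{\i}k's bound \cite{Ja} there are $O((NZ)^{2/3})$ such points.
Indeed, the differences of consecutive points are distinct nonzero integer
vectors, and $m$ such vectors have total length $\gg m^{3/2}$. Summing over
$(p,t)$ proves (2).
\end{proof}

\begin{theorem}\label{main1}
The problem of deciding, given a Descartes quadruple $\bv$ and an integer
$n$, whether $n$ is a curvature of $\sP(\bv)$ is {\rm NP}-complete under
randomized reductions. For each fixed $\varepsilon>0$ this remains true when
the packing is restricted to the family $\sP_u$ and
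$0<n\le u^{2+\varepsilon}$.
\end{theorem}

\begin{proof}
Membership in NP is Theorem~\ref{upper}. Fix an integer
$\kappa\ge\max(12,1/\varepsilon)$. Given an exact cover instance of size $k$,
put $M=2^{k^2}$ and run the encoding algorithm with $f=[M^2,0,1]$. If it
outputs $N\geq2$, put $Z=(MN)^\kappa$, choose a prime $s\in[Z,2Z]$ uniformly,
and output
\[
u=sM,\qquad n=s^2N+sM .
\]
If any step gives up, or if $N=1$, output the yes-instance $(u,n)=(2,3)$.
This takes polynomial time, and in the main case
$n\le MNu^2\le u^{2+1/\kappa}$.

If the instance is solvable, then $n$ always occurs in $\sP_u$, by
Theorems~\ref{encode}(2) and \ref{scale}(1).

Suppose it is not solvable. Apply Theorem~\ref{encode}(1),(3) with
$\sF=\{f\}$. With probability $1-o(1)$ the algorithm outputs an $N$ not
represented by $f$; in particular $N\ne1$. For such an $N$,
Theorem~\ref{scale}(2) shows that $n$ occurs in $\sP_u$ for only
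$O(N^{8/3}Z^{2/3})=O(Z^{8/9})$ values of $s$. There are $\gg Z/\log Z$ primes
in $[Z,2Z]$, so the output is a no-instance with probability $1-o(1)$.

This probability exceeds $2/3$ once $k$ exceeds a constant. Smaller instances
are solved by exhaustive search and sent to $(2,3)$ or to the no-instance
$(2,1)$.
\end{proof}

\paragraph{Remark.} The exponent $2+\varepsilon$ cannot be replaced by $2$.
By (\ref{curv}) and Lemmas~\ref{sarnak} and \ref{types}, the only curvatures
of $\sP_u$ not exceeding $u^2$ are $-u$ and, for $u\ge2$, $u+1$.

\section{Tangent Pairs in a Fixed Packing}\label{pairs}

In this section the packing $\sP$ is fixed, and implied constants may depend
on it. An integral packing is either bounded or is a periodic packing of a
strip. Let $N_\sP(T)$ count its circles of curvature at most $T$, where in
the second case circles are counted modulo the translations preserving $\sP$.
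Kontorovich and Oh \cite{KO}, sharpening Boyd \cite{Bo2}, proved in both
cases that $N_\sP(T)\sim c_\sP T^\delta$, where $\delta$ is the Apollonian
packing exponent. Boyd \cite{Bo1} proved $\delta<1.3146$. We need only the
consequence
\begin{equation}\label{count}
N_\sP(T)=O(T^{4/3}).
\end{equation}

\begin{theorem}\label{main2}
Let $\sP$ be any integral Apollonian packing. The problem of deciding, given
integers $m$ and $n$, whether $\sP$ contains tangent circles of curvatures
$m$ and $n$ is {\rm NP}-complete under randomized reductions.
\end{theorem}

\begin{proof}
Membership in NP is Theorem~\ref{upper}. After rescaling we may assume that
$\sP$ is primitive. Fix a quadruple $(a,b,c,d)$ occurring in $\sP$, ordered
so that $A=a+b>0$, and let $m_j=Aj^2+2Bj+C-a$ as in (\ref{chain}).

Given an exact cover instance of size $k$, put $K=2^{k^2}$. We may assume $k$
is large, since bounded instances can be solved directly and sent to the
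yes-instance $(a,b)$ or the no-instance $(-1,-1)$. The integers $m_j$ with
$K\le j<2K$ are then distinct and lie in $[K^2/2,\,5AK^2]$.

Choose such a $j$ uniformly. Put $M=m_j$, so that $M\ge2^{k^2}$, and let $f$
be the form of the quadruple $(m_j,a,b,m_{j-1})$. By Lemma~\ref{basic} it is
primitive and positive definite, of determinant $M^2$. Run the encoding
algorithm with $f$, and output the pair
\[
(m,n)=(M,\ N-M).
\]
If the algorithm gives up, output $(a,b)$.

If the instance is solvable, the output always occurs in $\sP$, by
Theorem~\ref{encode}(2) and Lemma~\ref{sarnak}.

Suppose it is not solvable. For each circle of curvature $m_j$ counted by
$N_\sP$, choose four mutually tangent circles of $\sP$ beginning with it, and
take their form. Let $\sF_j$ be the set of forms so obtained. They are
primitive and positive definite, of determinant $m_j^2$. By
Lemma~\ref{sarnak}, the pair $(M,N-M)$ can occur only if some member of
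$\sF_j$ represents $N$. Since the $m_j$ are distinct, (\ref{count}) gives
\[
\frac1K\sum_{K\le j<2K}|\sF_j|\le\frac{N_\sP(5AK^2)}K=O(K^{5/3}).
\]
On the other hand $m_j^{9/10}\gg K^{9/5}$. By Markov's inequality,
$|\sF_j|\le M^{9/10}$ except with probability $O(K^{-2/15})$. The set $\sF_j$
is determined before the encoding algorithm is run. Hence
Theorem~\ref{encode}(1),(3) applies, and the output fails to occur in $\sP$
with probability $1-o(1)$.
\end{proof}

\paragraph{Remark.} The reduction never computes $\sF_j$, and it uses no
bound for the multiplicity of an individual curvature. The argument works
because the packing exponent is less than $3/2$.

\section{Absent Curvatures: The Limits of Obstructions}\label{obstructions}

The known reasons for an integer to be absent from a packing are short. They
consist of a residue modulo $24$, or a residue symbol attached to the packing
together with the extraction of a square or fourth root. The following
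definition allows any reason which can be checked quickly.

\begin{defi}
A {\em system of obstructions} is a polynomial time algorithm which reads a
Descartes quadruple $\bv$, a tuple of integers, and an auxiliary string of
polynomially bounded length, and which accepts only if the tuple does not
occur in $\sP(\bv)$. The system {\em explains} an absence if it accepts for
some auxiliary string.
\end{defi}

The auxiliary string may, for example, contain prime factorizations, so the
next result does not merely reflect the difficulty of factoring.

\begin{theorem}\label{noobs}
Suppose the polynomial hierarchy does not collapse to its second level. Then
every system of obstructions leaves unexplained

(1) infinitely many pairs $(u,n)$ with $n>0$ absent from $\sP_u$;

(2) for each integral packing $\sP$, infinitely many pairs $(m,n)$ absent
from $\sP$.
\end{theorem}

\begin{proof}
Suppose a system explains all but finitely many of the absences in (1), or in
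(2) for some $\sP$. Adding a finite table, we may assume it explains all of
them. Given an exact cover instance, let a verifier run the reduction of
Theorem~\ref{main1} or \ref{main2} with public coins, and ask a prover to
explain the output. If the instance is not solvable, this is possible with
probability at least $2/3$. If it is solvable, this is never possible. Hence
coNP is contained in the Arthur--Merlin class AM. By a theorem of Boppana,
H{\aa}stad and Zachos \cite{BHZ}, this inclusion collapses the polynomial
hierarchy to its second level.
\end{proof}

Theorem~\ref{noobs} is consistent with the conjecture of \cite{HKRS}. If that
conjecture is true, then the hardness in Theorem~\ref{main1} lies in the way
the finite set of sporadic exceptions depends on the packing.

Two questions remain open here. The first is whether the reductions can be
made deterministic. Randomness is used both to produce the $\pi_j$ and to
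avoid the conics (\ref{conic}), and we do not know how to dispense with it in
either place. The second is whether it is \#P-hard to count the circles of a
given curvature in a given bounded packing.

\end{document}
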